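\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\usepackage{thmtools}
\usepackage{thm-restate}

\DeclareMathOperator{\join}{join}
\DeclareMathOperator{\swap}{swap}

\title{A bound for the Bermond--Thomassen Conjecture\\ valid for every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Bermond--Thomassen Conjecture predicts that minimum out-degree $2k-1$
forces $k$ disjoint directed cycles. It was recently confirmed up to a
sublinear error for $k\ge10^{12}$, while the best bound stated for all $k$ is
$18k$. We prove that $9k-8$ suffices for every $k$, and that the fractional
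relaxation of the conjecture holds exactly for every $k$. We also show that
minimum out-degree $16k(\ell-1)$ forces $k$ disjoint cycles of length at least
$\ell$, which is optimal up to the constant factor. All three results come
from counting systems of disjoint paths and cycles, with no concentration
inequality and no bound on the order of the digraph. The conjecture itself is
not settled here.
\end{abstract}

\noindent{\bf Keywords:} \texttt{Bermond--Thomassen Conjecture, disjoint cycles,
fractional cycle packings, double counting}

\section{Introduction}

Our digraphs are finite and have no parallel arcs, and they have no loops
unless we say otherwise. Paths and cycles are directed, two opposite arcs form
a cycle, and \emph{disjoint} means vertex-disjoint.

By a theorem of Corr\'adi and Hajnal~\cite{CH}, an undirected graph on at
least $3k$ vertices has $k$ disjoint cycles once its minimum degree reaches
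$2k$. For digraphs the relevant parameter is the minimum out-degree, and the
problem is much harder. One reason is that a vertex may have all its
out-neighbours on a shortest cycle, so that cycles cannot be removed greedily.
Denote by $f(k)$ the smallest minimum out-degree that forces $k$ disjoint
cycles. The complete digraph on $2k-1$ vertices shows that $f(k)\ge2k-1$, and
this example is believed to be extremal.

\begin{conjecture}[Bermond and Thomassen~\cite{BT}]\label{conj:BT}
$f(k)=2k-1$ for all $k\ge1$.
\end{conjecture}

The conjecture holds for $k=2$ by Thomassen~\cite{T}, for $k=3$ by
Lichiardopol, P\'or and Sereni~\cite{LPS}, and for tournaments by Bang-Jensen,
Bessy and Thomass\'e~\cite{BBT}. Bessy, Muis, Sereni, Steiner and
Wiederrecht~\cite{BMSSW} proved the relaxation in which one arc of each cycle
may point the wrong way.

In general, Thomassen~\cite{T} showed that $f(k)\le(k+1)!$. Alon~\cite{A}
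obtained the first linear bound, $f(k)\le64k$, and Buci\'c~\cite{B} lowered it
to $18k$. Very recently Bang-Jensen, Wang and Wang~\cite{BWW} proved that
$f(k)\le2k+O(k^{3/4}\sqrt{\log k})$, with explicit constants for
$k\ge10^{12}$. The last three proofs all bound the order of a minimum
counterexample and then split its vertex set at random. The error terms of the
splitting are what keep the bounds far from $2k$ when $k$ is of moderate size.

\medskip
In this paper we give an argument of a different kind, which has no such error
terms. It halves the best bound that is valid for all $k$.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
For every $k\ge1$, every digraph $D$ with $\delta^+(D)\ge9k-8$ contains $k$
disjoint cycles.
\end{restatable}

This falls short of Conjecture~\ref{conj:BT}, and for very large $k$ it is
weaker than the theorem of~\cite{BWW}. For the fractional cycle packing number
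$\nu^\ast$, however, the method gives the exact answer.

\begin{restatable}{theorem}{FracThm}\label{thm:fractional}
Every digraph $D$ with $\delta^+(D)\ge r\ge1$ satisfies
$\nu^\ast(D)\ge(r+1)/2$.
\end{restatable}

The complete digraph on $r+1$ vertices attains this bound for every $r$. In
particular, minimum out-degree $2k-1$ forces a fractional cycle packing of
weight $k$, so the fractional relaxation of Conjecture~\ref{conj:BT} is true.
The closest earlier result is the inequality $\nu^\ast(D)\ge r/2$
of~\cite{BWW}, proved by a ball-growing argument, which gives weight $k-1/2$.

The method also controls the lengths of the cycles.

\begin{restatable}{theorem}{LongThm}\label{thm:long}
For all $k\ge1$ and $\ell\ge2$, every digraph $D$ with
$\delta^+(D)\ge4(4k-3)(\ell-1)-1$ contains $k$ disjoint cycles, each of length
at least $\ell$.
\end{restatable}

The complete digraph on $k\ell-1$ vertices shows that this is best possible up
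to a constant factor. That some bound in terms of $k$ and $\ell$ exists was
observed by Aboulker, Cohen, Havet, Lochet, Moura and
Thomass\'e~\cite{ACHLMT}, using the directed grid theorem. We are not aware of
an earlier bound of order $k\ell$.

The idea behind the proofs is as follows. Cover the vertices by disjoint paths
and cycles. Let $v$ be the last vertex of a path, let $w$ be an out-neighbour
of $v$, and let $u$ be the predecessor of $w$. After deleting the arc $uw$, we
have two paths ending at $u$ and $v$, and both of these vertices dominate $w$.
For all but a few choices of $w$, the path ending at $u$ contains an
out-neighbour of $v$. But $u$ and $v$ now play symmetric roles. So, on average
over all covers, the path ending at $v$ usually contains an out-neighbour of
$u$ as well. When both things happen, the two paths contain a cycle.

Several ingredients have precedents. Moving the end of a path in this way is a
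directed form of P\'osa's rotation~\cite{P}, and covers by a path and cycles
are varied similarly in a recent proof of Thomass\'e's path
conjecture~\cite{X1}. A reduction of the kind in Lemma~\ref{lem:factor} is
used in~\cite{X2}. The recurrence of Section~\ref{sec:iteration} is in the
style of Rosenfeld's counting method~\cite{R}, and
inequality~\eqref{eq:kac} is a finite form of Kac's lemma~\cite{K}.

\bigskip
\textbf{Organization.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:preliminaries}
recalls fractional packings and gives a reduction to digraphs with a cycle
factor. The objects that we count are introduced in
Section~\ref{sec:configurations}, and Section~\ref{sec:iteration} proves a
three-term recurrence for their number (Lemma~\ref{lem:recurrence}). The three
theorems are deduced in Section~\ref{sec:mainproof}.

\section{Notation}\label{sec:notation}

We put $[h]=\{1,\ldots,h\}$, and abbreviate $J\cup\{i\}$ and
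$J\setminus\{i\}$ to $J+i$ and $J-i$. The out-neighbourhood of a vertex $x$ is
$N^+(x)$, and $\delta^+(D)$ is the minimum out-degree of $D$. A path may
consist of one vertex. A path \emph{meets} a set of vertices if it contains
one of them, and \emph{misses} the set otherwise. If the last vertex of a path
$P$ dominates the first vertex of a disjoint path $Q$, then $PQ$ denotes their
concatenation.

In digraphs where loops are allowed, a loop at $x$ is a cycle of length one
and makes $x$ an out-neighbour of itself. A \emph{cycle factor} is a family of
disjoint cycles covering all vertices. A strong component is \emph{terminal}
if no arc leaves it. For a weight function $y$ on the vertices, $y(X)$ is the
total weight of the vertices of a set or subdigraph $X$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Fractional cycle packings}

The number $\nu^\ast(D)$ is the maximum of $\sum_Cx_C$ over all nonnegative
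weights $x_C$ on the cycles of $D$ such that $\sum_{C\ni v}x_C\le1$ for each
vertex $v$. A \emph{fractional feedback vertex set} is a nonnegative weight
function $y$ on the vertices with $y(C)\ge1$ for each cycle $C$. Linear
programming duality gives
\begin{equation}\label{eq:duality}
\nu^\ast(D)=\min\{y(D): y\text{ is a fractional feedback vertex set of }D\}.
\end{equation}

\subsection{Digraphs with a cycle factor}

The next lemma is needed only for Theorem~\ref{thm:fractional}.

\begin{lemma}\label{lem:factor}
Let $D$ be a digraph with $\delta^+(D)\ge r\ge1$. There is a non-empty digraph
$G$, possibly with loops, which has a cycle factor, in which every out-degree
equals $r$, and which has a fractional feedback vertex set of total weight at
most $\nu^\ast(D)$.
\end{lemma}

\begin{proof}
Deleting arcs does not increase $\nu^\ast$, so we may assume that all
out-degrees in $D$ equal $r$. Choose a permutation $\pi$ of $V(D)$ with
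$\pi(x)\in N^+(x)\cup\{x\}$ for all $x$, having as few fixed points as
possible. Form an auxiliary digraph on $V(D)$ with an arc $xz$ whenever
$\pi(z)\in N^+(x)$, and let $T$ be the vertex set of one of its terminal
strong components.

We claim that $\pi$ has no fixed point in $T$. A fixed point $x\in T$ has no
loop in the auxiliary digraph but has positive out-degree there. Hence it lies
on a cycle $x_1\cdots x_mx_1$ of that digraph. Redefine the image of $x_i$ to
be $\pi(x_{i+1})$, with indices modulo $m$. This gives an admissible
permutation with fewer fixed points, a contradiction.

For $x\in T$, walk backwards from $x$ along its cycle of $\pi$, and stop just
before the next visit to $T$. This defines a path $Q_x$ of $D$ ending at $x$.
These paths are disjoint, and their first vertices are exactly the vertices of
$\pi(T)$. Let $G$ have vertex set $T$, with an arc $xz$ whenever $x$ dominates
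the first vertex of $Q_z$ in $D$. Since $T$ is terminal,
$N^+(x)\subseteq\pi(T)$ for all $x\in T$, so all out-degrees in $G$ equal $r$.
The arcs $x\pi(x)$ with $x\in T$ give a cycle factor of $G$.

Every cycle $x_1\cdots x_mx_1$ of $G$, including a loop, yields a cycle of $D$
with vertex set $V(Q_{x_1})\cup\cdots\cup V(Q_{x_m})$. So if $y$ attains the
minimum in~\eqref{eq:duality}, then $x\mapsto y(Q_x)$ is the required weight
function on $G$.
\end{proof}

\section{Configurations}\label{sec:configurations}

In this section and the next, $H$ is a non-empty digraph, possibly with loops,
which has a cycle factor and in which every vertex has exactly $R$
out-neighbours. Fix $h\ge1$. Add to $H$ a set of $h$ new vertices, called
\emph{sources}, and give each of them $R$ arbitrary out-neighbours in $V(H)$
and no in-neighbours. Call the resulting digraph $H^\ast$, and write $N(x)$
for the out-neighbourhood of $x$ in $H^\ast$. Thus $|N(x)|=R$ for every $x$.

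Let $J\subseteq[h]$. A \emph{$J$-configuration} is a spanning subdigraph of
$H^\ast$ that is a disjoint union of $h+|J|$ paths and any number of cycles,
together with the following labels.
\begin{itemize}
\item The last vertices of the paths are labelled bijectively by $v_i$ for
$i\in[h]$ and $u_i$ for $i\in J$.
\item Each source is necessarily the first vertex of a path. The first
vertices of the other $|J|$ paths are labelled bijectively by $w_i$ for
$i\in J$.
\end{itemize}
We require that
$$
w_i\in N(u_i)\cap N(v_i)\qquad\text{for every }i\in J,
$$
and we call $(u_i,v_i,w_i)$ the \emph{$i$-th junction}. The path with last
vertex $x$ is denoted by $P(x)$. There is at least one
$\varnothing$-configuration: take a cycle factor of $H$, and the sources as
one-vertex paths.

For $i\in J$ we use two operations on a $J$-configuration $\omega$.
\begin{itemize}
\item $\swap_i\omega$ is obtained by exchanging the labels $u_i$ and $v_i$.
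This is an involution on the set of $J$-configurations.
\item $\join_i\omega$ is obtained by adding the arc $u_iw_i$ and erasing the
labels $u_i$ and $w_i$. This is a $(J-i)$-configuration. If $P(u_i)$ starts at
$w_i$, it becomes a cycle. Otherwise it is placed in front of the path that
starts at $w_i$.
\end{itemize}
For $i\notin J$, the \emph{$i$-leading vertex} of a path of a
$J$-configuration is the first vertex of this path that lies in $N(v_i)$, if
there is one. A $J$-configuration thus has at most $h+|J|$ vertices that are
$i$-leading.

\begin{lemma}\label{lem:bijection}
Let $i\notin J$. The map $\omega\mapsto(\join_i\omega,w_i)$ is a bijection
from the $(J+i)$-configurations to the pairs $(\omega_0,w)$ in which
$\omega_0$ is a $J$-configuration and $w\in N(v_i)$ is not the first vertex of
a path of $\omega_0$. Moreover, $P(u_i)$ misses $N(v_i)$ in $\omega$ if and
only if $w_i$ is $i$-leading in $\join_i\omega$.
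\end{lemma}

\begin{proof}
The inverse map deletes the arc of $\omega_0$ entering $w$, and labels its
tail $u_i$ and its head $w_i$. If $w$ lies on a cycle of $\omega_0$, then $w$
is not $i$-leading, and $P(u_i)$ starts at $w\in N(v_i)$. If $w$ lies on a
path of $\omega_0$, then $P(u_i)$ is the part of that path before $w$. This
part misses $N(v_i)$ exactly when $w$ is $i$-leading.
\end{proof}

An index $i\in J$ is \emph{closed} if $P(u_i)$ meets $N(v_i)$ and $P(v_i)$
meets $N(u_i)$. A $J$-configuration is \emph{closed} if every index in $J$ is
closed. Swapping does not change which indices are closed. A join can only
extend the paths whose last vertices keep their labels, so
\begin{equation}\label{eq:monotone}
\text{an index other than $i$ that is closed in $\omega$ is also closed in }
\join_i\omega.
\end{equation}

\begin{lemma}\label{lem:cycles}
If $i$ is closed, then $H$ has a cycle with all its vertices on $P(u_i)$ and
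$P(v_i)$ whose length is at least
$$
|V(P(u_i))\cap N(v_i)|+|V(P(v_i))\cap N(u_i)|\ge2 .
$$
The cycles obtained from distinct closed indices are disjoint.
\end{lemma}

\begin{proof}
Let $a$ be the first vertex of $P(u_i)$ in $N(v_i)$, and let $b$ be the first
vertex of $P(v_i)$ in $N(u_i)$. Follow $P(u_i)$ from $a$ to $u_i$, take the
arc $u_ib$, follow $P(v_i)$ from $b$ to $v_i$, and take the arc $v_ia$. This
is a cycle of the stated length. It lies in $H$ because sources have no
in-neighbours. Distinct indices use distinct paths of the configuration, and
these paths are disjoint.
\end{proof}

\section{Successive addition of junctions}\label{sec:iteration}

By symmetry, the number of closed $J$-configurations depends only on $j=|J|$.
Denote it by $M_j$, and put $M_{-1}=0$. We have $M_0>0$, and by
Lemma~\ref{lem:cycles} our aim is to show that $M_h>0$. Adding a junction can
fail because the new index is not closed, or because an old index stops being
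closed. In the next lemma, each type of failure is encoded by a closed
configuration with $j$ or $j-1$ junctions.

\begin{lemma}\label{lem:recurrence}
For $0\le j<h$,
$$
M_{j+1}\ge(R-2h-4j)\,M_j-j(h+j-1)\,M_{j-1}.
$$
\end{lemma}

\begin{proof}
Fix $J\subseteq[h]$ with $|J|=j$, and fix $t\in[h]\setminus J$. Let
$\mathcal X$ be the set of $(J+t)$-configurations $\omega$ such that
$\join_t\omega$ is closed and $P(u_t)$ meets $N(v_t)$ in $\omega$.

Consider a closed $J$-configuration. At least $R-h-j$ vertices of $N(v_t)$ are
not $t$-leading, and none of these is the first vertex of a path. By
Lemma~\ref{lem:bijection}, they give distinct members of $\mathcal X$. Hence
\begin{equation}\label{eq:X}
|\mathcal X|\ge(R-h-j)M_j .
\end{equation}

For $\omega\in\mathcal X$, let $Q$ be the path of $\omega$ starting at $w_t$.
Each path $P(u_i)$ or $P(v_i)$ with $i\in J$, other than $Q$, is also a path
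of the closed configuration $\join_t\omega$. Therefore at most one index
$i\in J$ is not closed in $\omega$. If there is one, we call it the
\emph{broken} index. In that case either $Q=P(u_i)$ and $Q$ misses $N(v_i)$,
or $Q=P(v_i)$ and $Q$ misses $N(u_i)$. Put
$$
\omega'=\join_t(\swap_t\omega).
$$
Thus $\omega'$ is the $J$-configuration obtained by adding the arc $v_tw_t$
instead of $u_tw_t$. We divide the members of $\mathcal X$ that are not closed
into three classes.

\medskip\noindent
\textbf{Class 1: $t$ is not closed in $\omega$, and $\omega'$ is closed.}
Here $P(v_t)$ misses $N(u_t)$. Apply Lemma~\ref{lem:bijection} to
$\swap_t\omega$. It shows that $w_t$ is $t$-leading in $\omega'$, and that the
pair $(\omega',w_t)$ determines $\omega$. So this class has at most
$(h+j)M_j$ members.

\medskip\noindent
\textbf{Class 2: $t$ is closed in $\omega$.}
As $\omega$ is not closed, it has a broken index $i$. There are $j$ choices
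for $i$. For each of them, $\swap_i$ matches the members with $Q=P(u_i)$ to
those with $Q=P(v_i)$. So fix $i$ and suppose that $Q=P(u_i)$.

By~\eqref{eq:monotone}, $\omega^\ast=\join_i\omega$ is a closed
$(J-i+t)$-configuration. Since $Q$ misses $N(v_i)$, the vertex $w_i$ is the
$i$-leading vertex of the path of $\omega^\ast$ that starts at $w_t$. Thus
$\omega^\ast$ determines $w_i$, and then determines $\omega$ by
Lemma~\ref{lem:bijection}. So this class has at most $2jM_j$ members.

\medskip\noindent
\textbf{Class 3: $t$ is not closed in $\omega$, and $\omega'$ is not closed.}
By~\eqref{eq:monotone}, $\omega$ has a broken index $i$, and $i$ is the only
index that is not closed in $\omega'$. As in Class~2, we fix $i$ and suppose
that $Q=P(u_i)$, at the cost of a factor $2j$.

Let $P$ be the path $P(v_t)$ of $\omega$. Since $t$ is not closed, $P$ misses
$N(u_t)$. The path of $\omega'$ ending at $u_i$ is $PQ$, and the path ending
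at $v_i$ still meets $N(u_i)$. As $i$ is not closed in $\omega'$, it follows
that $PQ$ misses $N(v_i)$.

Put $\omega''=\join_i\omega'$. By~\eqref{eq:monotone}, this is a closed
$(J-i)$-configuration. Its vertex labelled $v_t$ is the vertex labelled $u_t$
in $\omega$. It has a path $L=PQQ'$, where $Q'$ is the path of $\omega'$
starting at $w_i$. By the preceding paragraph, the $t$-leading vertex of $L$
is the first vertex $w_t$ of $Q$, and the $i$-leading vertex of $L$ is the
first vertex $w_i$ of $Q'$. Two applications of Lemma~\ref{lem:bijection} now
show that the pair $(\omega'',L)$ determines $\omega$. Moreover,
\begin{equation}\label{eq:order}
\text{the $t$-leading vertex of $L$ strictly precedes the $i$-leading vertex
of $L$.}
\end{equation}

There are $(h+j-1)M_{j-1}$ pairs consisting of a closed $(J-i)$-configuration
and one of its paths. Exchanging the labels $v_i$ and $v_t$ is an involution
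on these pairs, and it exchanges the two leading vertices. Hence at most half
of the pairs satisfy~\eqref{eq:order}. So this class has at most
$j(h+j-1)M_{j-1}$ members.

\medskip
All remaining members of $\mathcal X$ are closed $(J+t)$-configurations.
Subtracting the three bounds from~\eqref{eq:X} proves the lemma.
\end{proof}

\section{Proofs of the theorems}\label{sec:mainproof}

\subsection{Disjoint cycles}

\MainThm
\begin{proof}
For $k=1$ this says that a digraph without sinks has a cycle. So let
$m=k-1\ge1$. Keep exactly $9k-8$ arcs leaving each vertex of $D$, and add a
loop at every vertex. The resulting digraph $H$ has a cycle factor consisting
of its loops, and all its out-degrees equal $R=9k-7=9m+2$. Take $h=k$. For
$0\le j\le m$ we have
$$
R-2h-4j\ge3m\qquad\text{and}\qquad j(h+j-1)\le2m^2 .
$$

We show by induction that $M_j\ge mM_{j-1}$ for $0\le j\le k$. This is clear
for $j=0$. If it holds for some $j\le m$, then Lemma~\ref{lem:recurrence}
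gives
$$
M_{j+1}\ge3mM_j-2m^2M_{j-1}\ge3mM_j-2mM_j=mM_j .
$$
Thus $M_k\ge m^kM_0>0$, and a closed $[k]$-configuration exists.
Lemma~\ref{lem:cycles} provides $k$ disjoint cycles of $H$, each of length at
least two. None of them uses a loop, so they are cycles of $D$.
\end{proof}

\subsection{Fractional packings}

\FracThm
\begin{proof}
Let $G$ be given by Lemma~\ref{lem:factor}, with a fractional feedback vertex
set $y$ of total weight $Y\le\nu^\ast(D)$. For an integer $q\ge1$, let $H$
have vertex set $V(G)\times[q]$, with an arc from $(x,a)$ to $(z,b)$ whenever
$xz$ is an arc of $G$. Then $H$ has a cycle factor, and all its out-degrees
equal $R=qr$. Distinct vertices with the same first coordinate are called
\emph{twins}; they have the same out-neighbourhood. Give $(x,a)$ the weight
$y(x)$. The total weight of $H$ is $qY$. Every cycle of $H$ has weight at
least $1$, because it projects to a closed walk of $G$ of positive length.

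Take $h=1$. The only path of a $\varnothing$-configuration starts at the
source. By Lemma~\ref{lem:bijection}, there are exactly $RM_0$
$\{1\}$-configurations, and $P(u_1)$ misses $N(v_1)$ in at most $M_0$ of them.
Using $\swap_1$, we see that at most $2M_0$ of them are not closed.

For a closed $\{1\}$-configuration $\omega$, let $S(\omega)$ be the subpath of
$P(u_1)$ from its \emph{last} vertex in $N(v_1)$ to $u_1$. Let $g(\omega)$ be
the weight of $S(\omega)$. If we walk forwards in $\join_1\omega$ from any
vertex of $S(\omega)$, then the next vertex of $N(v_1)$ that we reach is
$w_1$. Consequently, the paths $S(\omega)$ of distinct closed configurations
with the same image under $\join_1$ are disjoint. Therefore
\begin{equation}\label{eq:kac}
\sum_{\omega\text{ closed}}g(\omega)\le qYM_0 .
\end{equation}

The paths $S(\omega)$ and $S(\swap_1\omega)$ are disjoint, and the last vertex
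of each dominates the first vertex of the other. They form a cycle, so
$$
g(\omega)+g(\swap_1\omega)\ge1 .
$$
If $u_1$ and $v_1$ are twins, then the last vertex of each of the two paths
also dominates its own first vertex. In that case the sum is at least $2$.

It remains to count the configurations in which $u_1$ and $v_1$ are twins. A
$\varnothing$-configuration in which $v_1$ is the source gives $R$
$\{1\}$-configurations, none of them closed. So there are at most $2M_0/R$
such $\varnothing$-configurations. In any other $\varnothing$-configuration,
each of the $q-1$ twins of $v_1$ has a successor, and this successor lies in
$N(v_1)$. Deleting the arc from the twin to its successor gives a
$\{1\}$-configuration in which $u_1$ is this twin. Hence $u_1$ and $v_1$ are
twins in at least $(q-1)(1-2/R)M_0\ge(q-3)M_0$ configurations, and at least
$(q-5)M_0$ of these are closed.

Since $\swap_1$ permutes the closed configurations, \eqref{eq:kac} yields
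$$
2qYM_0\ge\sum_{\omega\text{ closed}}\bigl(g(\omega)+g(\swap_1\omega)\bigr)
\ge(qr-2)M_0+(q-5)M_0 .
$$
Thus $\nu^\ast(D)\ge Y\ge(r+1)/2-7/(2q)$. Letting $q\to\infty$ completes the
proof.
\end{proof}

\subsection{Long cycles}

The last proof uses only Section~\ref{sec:configurations}. For $\ell=2$ it
already gives $f(k)\le16k-13$.

\LongThm
\begin{proof}
Put $h=2k-1$, $A=(2h-1)(\ell-1)$ and $R=4A=4(4k-3)(\ell-1)$. Obtain $H$ from
$D$ by keeping $R-1$ arcs leaving each vertex and adding all loops. In a
$J$-configuration, at most $|J|\le h<R$ vertices of $H$ are first vertices of
paths. So $[h]$-configurations exist, by repeated use of
Lemma~\ref{lem:bijection}. Choose one of them, $\omega$, uniformly at random.

Call $P(u_i)$ \emph{poor} if it does not start at $w_i$ and contains fewer
than $\ell-1$ vertices of $N(v_i)$. Define poorness of $P(v_i)$ in the same
way, with $N(u_i)$ in place of $N(v_i)$.

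Fix $i$ and condition on $\omega_0=\join_i\omega$, which has $2h-1$ paths.
Suppose that $p$ vertices of $N(v_i)$ are first vertices of paths of
$\omega_0$. By Lemma~\ref{lem:bijection}, $w_i$ is uniformly distributed over
the other $R-p$ vertices of $N(v_i)$. If $P(u_i)$ is poor, then $w_i$ is one
of the first $\ell-1$ vertices of $N(v_i)$ on some path of $\omega_0$. At most
$A$ vertices have this property, and the $p$ excluded vertices are among them.
Hence
$$
\mathbb P[P(u_i)\text{ is poor}\mid\omega_0]\le\frac{A-p}{R-p}\le\frac AR
=\frac14 .
$$
Since $\swap_i$ preserves the distribution of $\omega$, the path $P(v_i)$ is
also poor with probability at most $1/4$. The expected number of indices with
no poor path is therefore at least $h/2>k-1$. Fix a configuration with $k$
such indices.

Let $i$ be one of them. At most one of $P(u_i)$ and $P(v_i)$ starts at $w_i$,
and $w_i\in N(u_i)\cap N(v_i)$. So one of the two sets
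$V(P(u_i))\cap N(v_i)$ and $V(P(v_i))\cap N(u_i)$ has at least $\ell-1$
elements, and the other is non-empty. Lemma~\ref{lem:cycles} now gives $k$
disjoint cycles of length at least $\ell\ge2$, and these are cycles of $D$.
\end{proof}

\end{document}
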